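\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\DeclareMathOperator{\nnz}{\mathtt{nnz}}
\DeclareMathOperator{\sd}{\mathtt{sd}}
\DeclareMathOperator{\rank}{\mathtt{rank}}
\DeclareMathOperator{\rowspan}{\mathtt{rowspan}}
\DeclareMathOperator{\colspace}{\mathtt{colspace}}
\DeclareMathOperator{\poly}{poly}

\title{Simpler Proofs for Regularized Data Fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
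Avron, Clarkson and Woodruff showed that
$\norm{YX-A}_F^2+\lambda\norm{Y}_F^2+\lambda\norm{X}_F^2$ can be minimized over
$Y\in\R^{n\times k}$ and $X\in\R^{k\times d}$, to within a factor $1+\eps$, in time
$O(\nnz(A))+\tO((n+d)\eps^{-1}k\min\{k,s/\eps\})+\poly(s/\eps)$,
where $s$ is the statistical dimension of an optimal $Y$.
We give a short proof, which also improves $k\min\{k,s/\eps\}$ to $\min\{k^2,s^2/\eps\}$.
We first show that the target rank can be lowered to $s/\sqrt\eps$ before any sketching is done.
Ordinary subspace embeddings then suffice, and the theorem follows from three uses of one
regression lemma. Neither stable-rank bounds for matrix products nor results on affine embeddings
are needed. A short additional argument recovers their theorem on ridge regression.
\end{abstract}

\section{Introduction}

A sketching algorithm multiplies its input by a random matrix and solves the smaller problem that
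results. For regression and low-rank approximation, the classical sketch sizes depend on a rank
\cite{Sar06,CW13}. Avron, Clarkson and Woodruff \cite{ACW} showed that under ridge regularization
they can depend on the statistical dimension, which may be much smaller.

Their analysis embeds matrices whose rank may exceed the size of the sketch. For this it relies on
the stable-rank matrix product theorem of Cohen, Nelson and Woodruff \cite{CNW}, and on the
behavior of that theorem under composition of sketches. We show that for low-rank approximation
this situation never has to arise.

\subsection{Results}

Our main result is a new proof of the low-rank approximation theorem of \cite{ACW}, given in
\S\ref{sec:lra}. Regression is treated first, in \S\ref{sec:reg}, because it supplies the lemma
that the proof uses. We do not revisit the results of \cite{ACW} on canonical correlations or
general regularizers.

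\begin{definition}[Statistical dimension]
For $\lambda\ge0$, let $\sd_\lambda(A)=\sum_i\sigma_i^2/(\sigma_i^2+\lambda)$, summed over the
nonzero singular values of $A$. In particular $\sd_\lambda(A)\le\sd_0(A)=\rank(A)$.
\end{definition}

As in \cite{ACW}, the algorithms choose their sketch sizes from a given bound $s$ on the relevant
statistical dimension.

\subsubsection{Ridge Regression}

The first main result of \cite{ACW} reduces a ridge regression problem with design $A$ to one with
$\tO(\sd_\lambda(A)/\eps)$ rows. We reprove it as Theorem~\ref{thm:reg}. The algebra, in
Lemma~\ref{lem:reg}, is that of \cite[Lemmas 11 and 18]{ACW} and goes back to \cite{Sar06,DMMS}.
The one consequence of \cite{CNW} that is needed is derived here from the subspace embedding
property, by the familiar device of testing a norm against Gaussian vectors. This also removes the
separate treatment of large $\lambda$.

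\subsubsection{Ridge Low-rank Approximation}

Given $A\in\R^{n\times d}$, an integer $k\ge1$ and $\lambda\ge0$, the problem is to minimize
\begin{equation}\label{eq:F}
F(A;Y,X)=\norm{YX-A}_F^2+\lambda\norm{Y}_F^2+\lambda\norm{X}_F^2
\end{equation}
over $Y\in\R^{n\times k}$ and $X\in\R^{k\times d}$. Let $Y^*,X^*$ be the optimal pair given by the
singular value decomposition (SVD), as recalled in \S\ref{sec:lra}.

\begin{theorem}[Short form of Theorem~\ref{thm:main}]\label{thm:short}
Let $\eps\in(0,1]$ and $\sd_\lambda(Y^*)\le s\le k$. With probability at least $0.9$, a
$(1+\eps)$-approximate minimizer of \eqref{eq:F} can be found in time
\[
O(\nnz(A))+\tO\bigl((n+d)\,\eps^{-1}\min\{k^2,s^2/\eps\}\bigr)+\poly(s/\eps).
\]
\end{theorem}

This implies \cite[Theorem 3]{ACW}. The detailed version, \cite[Theorem 28]{ACW}, also has a faster
implicit output and a bound that is asymmetric in $n$ and $d$, and Theorem~\ref{thm:main} gives
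both. The explicit polynomial quoted there is derived for the work done after the sketches are
formed, and we match it in that sense; see Remark~\ref{rem:compare}.

Our proof begins by lowering $k$ to at most $s/\sqrt\eps$, which is below the sketch size $s/\eps$
that we aim for. One sketched regression then shows that the row space of a sketch $SA$ contains
a good $X$. A second lets us find such an $X$ from the SVD of a small matrix. A third computes $Y$.
The first of these steps is taken from \cite[Lemma 21]{ACW}. That paper goes on to restrict $Y$ as
well, applies affine embeddings on both sides, and solves the resulting two-sided problem by a
further reduction. We need none of these later steps.

Among related results, the closest to our truncation is due to Ban, Woodruff and Zhang
\cite[\S4.2]{BWZ}. Specialized to unit weights, it lowers the rank to $O((s+\log(1/\eps))/\eps)$.
It is a consequence of their sketching theorem, which itself uses \cite{CNW}; our truncation is
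deterministic and comes first. Musco and Woodruff \cite{MW} truncate a spectrum according to the
statistical dimension in their work on ridge regression. Our second regression forms the
generalized Nystr\"om approximation \cite{CW09,TYUC,Nak}, and we express it in a basis whose sketch
is orthonormal. De Damas \cite{dD} recently used such bases to compute an approximate SVD of that
approximation. Recovering the second factor by sketched regression is standard \cite{CW13}.

\subsection{Basic Definitions and Notation}

We write $\norm{\cdot}$ for the Euclidean and spectral norms, $\langle\cdot,\cdot\rangle$ for the
Frobenius inner product, $M^+$ for the pseudoinverse, and $a_+=\max\{a,0\}$. The relation
$a=(1\pm\eta)b$ stands for $|a-b|\le\eta b$, and $\tO$ hides powers of $\log((2+s)/\eps)$.
Running times count arithmetic operations. The number of nonzero entries of $A$ is $\nnz(A)$;
we assume that zero rows and columns have been deleted.

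A matrix $S$ \emph{$\eta$-embeds} a subspace if $\norm{Sx}^2=(1\pm\eta)\norm{x}^2$ throughout it.
With $E=S^\top S-I$, this is equivalent to $|x^\top Ey|\le\eta\norm{x}\norm{y}$ for all $x,y$ in the
subspace.

\begin{definition}[Sketch]
Let $q\ge1$ be an integer, $0<\eta\le1/2$ and $\mu>0$. A random matrix $S$ is a
\emph{$(q,\eta,\mu)$-sketch} if
\begin{enumerate}
\item[(a)] it $\eta$-embeds each fixed subspace of dimension at most $q$ with probability at least
$0.99$;
\item[(b)] $\Ex\norm{B^\top(S^\top S-I)C}_F^2\le\norm{B}_F^2\norm{C}_F^2/\mu$ for all fixed $B,C$.
\end{enumerate}
\end{definition}

We use the same construction as \cite{ACW}. A \emph{CountSketch} $\Pi$ with $p$ rows has,
independently in each column, one random sign in a uniformly random position. It is applied to $A$
in $O(\nnz(A))$ time. A \emph{subsampled randomized Hadamard transform} (SRHT) $\Theta$ consists of
$m$ random distinct rows of $\sqrt{p/m}\,\mathcal HD$. Here $p$ is a power of two, $\mathcal H$ is
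the orthogonal $p\times p$ Walsh--Hadamard matrix, and $D$ is a diagonal matrix of random signs.
It is applied to a vector in $O(p\log p)$ time.

\begin{fact}\label{fact:sketch}
The product $\Theta\Pi$ is a $(q,\eta,\mu)$-sketch for suitable $m\le p$ with
\[
p=O(\mu+q^2/\eta^2),\qquad m=O\bigl(\mu+\eta^{-2}(q+\log p)\log 2q\bigr).
\]
\end{fact}

\begin{proof}
This is standard, and we recall the reason. Let $x,y$ be unit vectors. The estimate
$\langle\Pi x,\Pi y\rangle$ of $\langle x,y\rangle$ is unbiased, with variance at most $2/p$
\cite{CW13,NN}. The estimate $\langle\Theta x,\Theta y\rangle$ is an unbiased sample mean, with
variance at most $\frac pm\sum_j\Ex(\mathcal HDx)_j^2(\mathcal HDy)_j^2\le3/m$. For $\Theta\Pi$ the
variance is therefore at most $2/p+(3/m)\Ex\norm{\Pi x}^2\norm{\Pi y}^2\le11/m$. Summing over pairs
of columns gives (b) when $m\ge11\mu$.

If $U$ has $q$ orthonormal columns, then $\Ex\norm{U^\top\Pi^\top\Pi U-I}_F^2\le2q^2/p$. So $\Pi$
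$(\eta/3)$-embeds $\colspace(U)$ with probability $0.995$. An SRHT $(\eta/3)$-embeds any fixed
subspace of dimension at most $q$ with probability $0.995$, once $m$ is a large enough constant
times $\eta^{-2}(q+\log p)\log2q$; see \cite{Tro} and \cite[Lemma 4.1]{BG}. (If that exceeds $p$,
take $m=p$.) Applying this to $\colspace(\Pi U)$ gives (a).
\end{proof}

\section{Ridge Regression}\label{sec:reg}

Fix a design $Y$, a response matrix $B$ and $\lambda\ge0$, and let
$f(X)=\norm{YX-B}_F^2+\lambda\norm{X}_F^2$. The sketched objective
$\norm{S(YX-B)}_F^2+\lambda\norm{X}_F^2$ is minimized by
\begin{equation}\label{eq:sol}
\tX=\bigl((SY)^\top SY+\lambda I\bigr)^+(SY)^\top SB .
\end{equation}
The rows of $\tX$ lie in $\rowspan(SB)$.

\subsection{Small rank}

\begin{lemma}\label{lem:reg}
Let $\delta>0$, and let $S$ be a $(q,\eta,\mu)$-sketch with $q\ge\rank(Y)$ and
$\mu\ge400\sd_\lambda(Y)/\delta$. Then $f(\tX)\le(1+\delta)\min f$ with probability at least $0.98$.
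\end{lemma}

\begin{proof}
If $\lambda=0$ we can restrict the columns of $X$ to $\rowspan(Y)$, so we may assume that
$H=Y^\top Y+\lambda I$ is invertible. The matrix $K=YH^{-1/2}$ has $\norm{K}\le1$ and
$\norm{K}_F^2=\sd_\lambda(Y)$. Put $E=S^\top S-I$. By (a), with probability at least $0.99$,
\begin{equation}\label{eq:half}
\norm{K^\top EK}\le1/2 .
\end{equation}
Let $X_0$ minimize $f$ and put $N=B-YX_0$, so that $Y^\top N=\lambda X_0$. The sketched normal
equations give $(H+Y^\top EY)(\tX-X_0)=Y^\top EN$, that is,
\[
(I+K^\top EK)\,H^{1/2}(\tX-X_0)=K^\top EN .
\]
When \eqref{eq:half} holds, it follows that
\[
f(\tX)-f(X_0)=\norm{H^{1/2}(\tX-X_0)}_F^2\le4\norm{K^\top EN}_F^2 .
\]
By (b) and Markov's inequality, with probability at least $0.99$ the right side is at most
$\delta\norm{N}_F^2\le\delta f(X_0)$.
\end{proof}

\subsection{Large rank}

The next theorem recovers \cite[Theorems 16 and 19]{ACW}. It is not used in \S\ref{sec:lra}.

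\begin{theorem}\label{thm:reg}
Let $\eps\in(0,1]$, $s\ge\sd_\lambda(Y)$ and $q=\lceil s\rceil\ge1$. There is an absolute constant
$\eta_0$ such that every $(2q,\eta_0,400s/\eps)$-sketch gives $f(\tX)\le(1+\eps)\min f$ with
probability at least $0.9$.
\end{theorem}

By Fact~\ref{fact:sketch}, such a sketch needs $O(s/\eps+(q+\log(1/\eps))\log2q)$ rows. It is
applied in time $O(\nnz(Y)+\nnz(B))$, plus $\tO(s/\eps+q^2)$ for each column of $Y$ and $B$.

\begin{proof}
The rank hypothesis of Lemma~\ref{lem:reg} was used only for \eqref{eq:half}, so it is enough to
prove \eqref{eq:half} with probability $0.95$. Let $\Gamma_1,\Gamma_2$ be independent standard
Gaussian matrices with $q$ columns. For a fixed $M$ with top right singular vector $v$, we have
$\norm{M\Gamma_i}\ge\norm{M}\norm{v^\top\Gamma_i}\ge c\sqrt q\norm{M}$ with probability $0.99$,
where $c>0$ is an absolute constant. Using this twice, and then (a) on the span of the columns of
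$K\Gamma_1$ and $K\Gamma_2$, we get with probability $0.97$ that
\[
c^2q\,\norm{K^\top EK}\le\norm{\Gamma_1^\top K^\top EK\Gamma_2}
\le\eta_0\norm{K\Gamma_1}\norm{K\Gamma_2}.
\]
The Gaussian bound $\Ex\norm{K\Gamma_i}\le\norm{K}_F+\sqrt q\norm{K}$
\cite[Proposition 10.1]{HMT} shows that each of the last two norms is at most $200\sqrt q$ with
probability $0.99$. Take $\eta_0=c^2/(2\cdot200^2)$.
\end{proof}

\section{Ridge Low-Rank Approximation}\label{sec:lra}

Write $A=\sum_i\sigma_iu_iv_i^\top$ with $\sigma_1\ge\sigma_2\ge\cdots$, and set $\sigma_i=0$ beyond
the rank. Let $\Delta_j$ be the minimum of $F(A;Y,X)$ over pairs with inner dimension $j$. It is
known \cite{UHZB} that
\begin{equation}\label{eq:opt}
\Delta_j=\norm{A}_F^2-\sum_{i\le j}(\sigma_i-\lambda)_+^2 .
\end{equation}
The minimum is attained by the pair $Y_j^*,X_j^*$ whose $i$th column and $i$th row are
$(\sigma_i-\lambda)_+^{1/2}u_i$ and $(\sigma_i-\lambda)_+^{1/2}v_i^\top$. Indeed, if $YX$ has
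singular values $z_i$, then $\norm{Y}_F^2+\norm{X}_F^2\ge2\sum_iz_i$. Von Neumann's trace
inequality now gives $F\ge\norm{A}_F^2+\sum_{i\le j}(z_i^2-2(\sigma_i-\lambda)z_i)$, and each term
is least at $z_i=(\sigma_i-\lambda)_+$. We write $Y^*=Y_k^*$.

\begin{lemma}[Truncation]\label{lem:trunc}
If $s\ge\sd_\lambda(Y^*)$ and $r=\min\{k,\lfloor s/\sqrt\eps\rfloor\}$, then
$(1-\eps)\Delta_r\le\Delta_k$.
\end{lemma}

\begin{proof}
Put $t_i=(1-\lambda/\sigma_i)_+$, with $t_i=0$ when $\sigma_i=0$. The $t_i$ are nonincreasing, and
$\sum_{i\le k}t_i=\sd_\lambda(Y^*)\le s$. Hence $t_i\le s/i<\sqrt\eps$ for $r<i\le k$. By
\eqref{eq:opt},
\[
\Delta_r-\Delta_k=\sum_{r<i\le k}t_i^2\sigma_i^2\le\eps\sum_{i>r}\sigma_i^2\le\eps\Delta_r .
\qedhere
\]
\end{proof}

Let $\phi(A,X)=\min_YF(A;Y,X)$. The next lemma turns the search for $X$ within a given row space
into an unconstrained instance of the same problem, for a small matrix $C$.

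\begin{lemma}\label{lem:small}
Fix $G\in\R^{m\times d}$ and $0<\eps\le1/4$. Let $\Omega^\top$ and $T$ be independent
$(m,\eps,400m/\eps^2)$-sketches. Take the compact SVD $G\Omega=U\Sigma Q^\top$, and put
\[
V=\Sigma^{-1}U^\top G,\qquad C=TA\Omega Q .
\]
With probability at least $0.96$, $\rowspan(V)=\rowspan(G)$ and there is $\kappa\ge0$ such that
\[
\phi(A,ZV)=(1\pm O(\eps))\,(\kappa+\phi(C,Z))\qquad\text{for all }Z.
\]
\end{lemma}

\begin{proof}
Put $W=A\Omega Q$ and $\hat A=WV=A\Omega(G\Omega)^+G$. Thus $\hat A$ is the sketched least-squares
fit of the rows of $A$ by the rows of $G$. The exact fit is $AP$, where $P$ is the orthogonal
projection onto $\rowspan(G)$. Apply Lemma~\ref{lem:reg} with design $G^\top$, response $A^\top$,
regularization weight $0$ and $\delta=\eps^2$, and apply (a) twice. With probability at least
$0.96$:
\begin{enumerate}
\item $\kappa:=\norm{A-\hat A}_F^2\le(1+\eps^2)\norm{A-AP}_F^2$;
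\item $\Omega^\top$ $\eps$-embeds $\rowspan(G)$;
\item $T$ $\eps$-embeds $\colspace(W)$.
\end{enumerate}

By the first event and Pythagoras, $\norm{AP-\hat A}_F\le\eps\sqrt\kappa$. Since $V=VP$, every
matrix $M$ satisfies
\[
2|\langle A-\hat A,MV\rangle|=2|\langle AP-\hat A,MV\rangle|\le\eps\,(\kappa+\norm{MV}_F^2).
\]
Taking $M=W-YZ$ gives
$\norm{A-YZV}_F^2=(1\pm\eps)(\kappa+\norm{(W-YZ)V}_F^2)$.

By the second event, $G\Omega$ has the same rank as $G$. As $V\Omega=Q^\top$, it follows that
$\rowspan(V)=\rowspan(G)$, and that $\norm{M}_F^2=(1\pm\eps)\norm{MV}_F^2$ for every $M$. Using this
for $M=W-YZ$ and for $M=Z$, we get
\[
F(A;Y,ZV)=(1\pm O(\eps))\,(\kappa+F(W;Y,Z))\qquad\text{for all }Y,Z .
\]

It remains to compare $\phi(W,Z)$ with $\phi(C,Z)$, where $C=TW$. Projecting the columns of $Y$ onto
$\colspace(W)$ does not increase $F(W;Y,Z)$. So $\phi(W,Z)=\min_MF(W;WM,Z)$, and the same holds for
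$TW$. By the third event, $F(TW;TWM,Z)=(1\pm\eps)F(W;WM,Z)$ for all $M$. Hence
$\phi(C,Z)=(1\pm\eps)\phi(W,Z)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$, $\sd_\lambda(Y^*)\le s\le k$ and $\rho=\min\{k,s/\sqrt\eps\}$. There is an
algorithm returning $\tY=ARZ_R$ and $\tX=Z_SSA$, with sketching matrices $S,R$ and inner dimension
at most $k$, such that $F(A;\tY,\tX)\le(1+\eps)\Delta_k$ with probability at least $0.9$. It takes
\begin{enumerate}
\item[(i)] $O(\nnz(A))+\poly(s/\eps)$ time to form three small sketches of $A$;
\item[(ii)] $\tO(\eps^{-7}s^3)$ time to compute $Z_R$ and $Z_S$ from them;
\item[(iii)] $O(\nnz(A))+\tO\bigl(\eps^{-1}\rho\,(s\max\{n,d\}+\rho\min\{n,d\})\bigr)$ time to
output $\tY$ and $\tX$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to obtain the factor $1+O(\eps)$ for $\eps\le1/4$. Transposing if necessary, assume
$n\le d$. Let $r\le\rho$ be as in Lemma~\ref{lem:trunc}. If $r=0$, that lemma shows that zero is a
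good answer. Otherwise $s\ge\sqrt\eps$, and we proceed as follows, with independent sketches from
Fact~\ref{fact:sketch}.
\begin{enumerate}
\item Draw an $(r,\frac12,400s/\eps)$-sketch $S$.
\item Take $G=SA$ in Lemma~\ref{lem:small}. From the SVD of $C$, compute the right factor $Z$ of an
optimal pair for $C$ with inner dimension $r$. Put $Z_S=Z\Sigma^{-1}U^\top$, so that $\tX=ZV$.
\item Draw an $(r,\frac12,400r/\eps)$-sketch $R^\top$. Put $J=\tX R$ and
$Z_R=J^\top(JJ^\top+\lambda I)^+$.
\end{enumerate}

\emph{Accuracy.} Write $a\lesssim b$ for $a\le(1+O(\eps))b$. The design $Y_r^*$ has rank at most $r$
and statistical dimension at most $s$. Lemma~\ref{lem:reg}, applied with response $A$, gives an
$X_0$ with rows in $\rowspan(SA)$ and $F(A;Y_r^*,X_0)\lesssim\Delta_r$. By Lemma~\ref{lem:small} we
can write $X_0=Z_0V$. Next, $\tY^\top$ is the solution \eqref{eq:sol} for design $\tX^\top$,
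response $A^\top$ and sketch $R^\top$. This design has rank at most $r$, so Lemma~\ref{lem:reg}
gives $F(A;\tY,\tX)\lesssim\phi(A,\tX)$. Finally, $Z$ minimizes $\phi(C,\cdot)$ over matrices with
$r$ rows. Therefore
\[
F(A;\tY,\tX)\lesssim\phi(A,ZV)\lesssim\kappa+\phi(C,Z)\le\kappa+\phi(C,Z_0)
\lesssim\phi(A,X_0)\lesssim\Delta_r\lesssim\Delta_k .
\]
The failure probabilities add up to at most $0.08$.

\emph{Running time.} Since $r\le s/\eps$, the sketch $S$ has $m=\tO(s/\eps)$ rows. The sketches
$\Omega^\top$ and $T$ have $\tO(s/\eps^3)$ rows, and $R^\top$ has $\tO(r/\eps)$. To find $Z_S$ and
$Z_R$ we need only $SA\Omega$, $TA\Omega$ and $SAR$. We form each of these by applying the two
CountSketches first and the two SRHTs afterwards. Every CountSketch has $\tO(s^2/\eps^4)$ rows, so
this takes $O(\nnz(A))+\tO(\eps^{-8}s^4)$ time, proving (i).

Each remaining product or SVD in steps 2 and 3 has all dimensions $\tO(s/\eps^3)$, and one
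dimension $\tO(s/\eps)$. This proves (ii).

Beyond $O(\nnz(A))$, forming $SA$ costs $\tO(d(r^2+s/\eps))$, and multiplying it by $Z_S$ costs
$\tO(drs/\eps)$. Likewise, forming $AR$ costs $\tO(n(r^2+r/\eps))$, and multiplying it by $Z_R$
costs $\tO(nr^2/\eps)$. As $r^2\le rs/\eps$, this proves (iii).
\end{proof}

Theorem~\ref{thm:short} follows because $s\le\rho$.

\begin{remark}\label{rem:compare}
In \cite[Theorem 28]{ACW}, the time to output the factors is
\[
\tO\bigl(\eps^{-1}k\,(s(n+d)+\min\{n,d\}\min\{k,s/\eps\})\bigr),
\]
which is at least the corresponding term of (iii). That theorem also quotes
$\tO(\eps^{-7}s^2\min\{k,s/\eps\})$ for finding the small factors. This is the cost of
\cite[Lemma 27]{ACW} on sketches already formed, and it is at least our bound (ii). For forming the
sketches, \cite[Theorem 26]{ACW} gives only $O(\nnz(A))+\poly(s/\eps)$, as does (i). Our polynomial
for that step is quartic in $s$, and we do not claim the cubic figure for it.

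That step also becomes $\tO(\eps^{-7}s^3)$ if CountSketch is replaced by the kind of sparse
embedding invoked in \cite[Lemma 25]{ACW}. Such an embedding satisfies the same variance bound,
and it $\eta$-embeds a $q$-dimensional subspace with $O(q^{3/2}/\eta^2)$ rows and $O(1/\eta)$
nonzeros per column \cite{NN}. Applying two of them to $A$ then costs $O(\eps^{-2}\nnz(A))$, which
is $O(\nnz(A))$ for fixed $\eps$.
\end{remark}

\end{document}
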